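\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Trel}{T^N_{\mathrm{rel}}}
\newcommand{\dd}{\mathrm d}

\title{Relaxation of bubbles on a sticky substrate: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We consider the corner-flip dynamics of a lattice path of length $2N$ which is
attracted by a hard wall and pulled away from it by a weak field. Lacoin and Yang
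proved that the relaxation time equals $e^{2NE}$ up to polynomial factors, for an
explicit activation energy $E\ge 0$. We give a short, self-contained proof of their
theorem. The upper bound comes from one family of canonical paths, which rewrites
the set of contacts with the wall from left to right, and from one convexity
inequality. The argument is the same in all phases. It gives the polynomial factor
$N^8$, whereas the original exponent depends on the parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the time needed to reach equilibrium for a one-dimensional
interface above a wall, when two forces compete:
\begin{itemize}
\item[(A)] each contact with the wall multiplies the weight of the interface by
$\lambda$;
\item[(B)] a field of intensity $\sigma/N$ rewards the area under the interface,
whose length is $2N$.
\end{itemize}

With (A) alone this is the classical wetting model \cite{Fis84,Gia07}. Martin and
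Randall \cite{MR00} showed that its heat-bath dynamics mixes in polynomial time, and
Caputo, Martinelli and Toninelli \cite{CMT08} bounded the relaxation time by
$O(N^2)$ using the method of Wilson \cite{Wil04}. With (B) alone and no wall, the
dynamics is an asymmetric exclusion process, which also mixes rapidly
\cite{GRS20,LL19}. Metastability in related pinning models was established in
\cite{CLMST12,LT15}.

\medskip

Lacoin and Yang \cite{LY22} found that the two forces together can make relaxation
exponentially slow. Small bubbles, that is, short excursions away from the wall,
tend to shrink, while large ones may tend to grow. Their main theorem determines the
relaxation time up to a power of $N$. Its proof uses partition function estimates
which are sharp up to constants and locally uniform in $\sigma$. It then applies the
decomposition theorem of \cite{JSTV04} to four different partitions, together with
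two inductions, a Cheeger estimate and a path argument. The fast phase and each of
the two wells of the slow phase are treated separately. We know of no other proof.

\medskip

We show that none of these case distinctions is needed. We condition on the whole
set of contacts with the wall. When this set is frozen, a maximum principle shows
that the relaxation time is at most $N^2$. The contact set itself is a point of a
hypercube, and we join two such points by changing coordinates from left to right.
The congestion of these paths has an exact expression, and convexity bounds it in
terms of the activation energy. Rough equilibrium estimates are enough, for the
lower bound as well.

\medskip

Several ingredients are borrowed. Decomposing according to the contacts goes back to
\cite{MR00} for $\sigma=0$, and related conditionings appear in
\cite{CLMST12,LT15}. Canonical paths are due to Jerrum and Sinclair \cite{JS89}, see
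also \cite{DS91}. The effective potential, the renewal description and the
bottleneck event are those of \cite{LY22}. Other sources are given where they are
used. The main new step is Proposition~\ref{prop:sweep}.

\section{Model and result}

\subsection{The setup}

\subsubsection{The static model}
Write $\lint a,b\rint:=[a,b]\cap\mathbb Z$ and
\[
\Omega_n:=\big\{\xi\in\mathbb Z_+^{\lint 0,2n\rint}\ :\ \xi_0=\xi_{2n}=0,\
|\xi_x-\xi_{x-1}|=1\text{ for all }x\in\lint 1,2n\rint\big\}.
\]
For $\xi\in\Omega_n$, let $H(\xi):=\#\{x\in\lint 1,2n-1\rint:\xi_x=0\}$ and
$A(\xi):=\sum_x\xi_x$. The smallest and largest values of $A$ on $\Omega_n$ are $n$
and $n^2$. We fix $\lambda>2$ and $\sigma>0$. For $N\ge2$, the equilibrium measure
is the probability $\mu$ on $\Omega_N$ given by
\[
\mu(\xi)\propto\lambda^{H(\xi)}e^{\theta A(\xi)},\qquad\text{where }\theta:=\sigma/N .
\]

\subsubsection{The dynamics}
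If $\xi_{x-1}=\xi_{x+1}=h\ge1$, let $\xi^x$ be the path obtained by replacing
$\xi_x$ with $2h-\xi_x$. We call this move a \emph{flip at site $x$ and level $h$}.
The heat-bath dynamics performs it at rate
$r(\xi,\xi^x):=\mu(\xi^x)/(\mu(\xi)+\mu(\xi^x))$ and has no other transitions. At a
level $h\ge2$, the upward and downward rates are thus
\begin{equation}\label{eq:pq}
p:=\frac{e^{\theta}}{2\cosh\theta}\qquad\text{and}\qquad
q:=\frac{e^{-\theta}}{2\cosh\theta}.
\end{equation}
Flips at level $1$ create or remove a contact. Each interior contact is removed at
rate $e^{2\theta}/(\lambda+e^{2\theta})\ge 1/(1+\lambda)$. All rates are at most
$1$, so the total rate out of any path is at most $2N$. The chain is irreducible and
reversible for $\mu$. Its Dirichlet form and relaxation time are
\[
\cE(f):=\frac12\sum_{\xi,\xi'}\mu(\xi)r(\xi,\xi')\big(f(\xi')-f(\xi)\big)^2,
\qquad
\Trel:=\sup_{f\text{ nonconstant}}\frac{\Var_\mu(f)}{\cE(f)} .
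\]

\subsection{The main result}
The free energies associated with (A) and (B) are
\[
F:=\log\frac{\lambda}{2\sqrt{\lambda-1}}>0,\qquad
G(\sigma):=\int_0^1\log\cosh(\sigma(1-2x))\,\dd x=\int_0^1\log\cosh(\sigma t)\,\dd t ,
\]
and the activation energy is
\[
E:=\min(G(\sigma),F)-\inf_{\beta\in[0,1]}\big(\beta G(\beta\sigma)+(1-\beta)F\big)\ge0 .
\]

\begin{theorem}\label{th:main}
For all $\lambda>2$ and $\sigma>0$, there is a constant $C=C(\lambda,\sigma)$ such
that for all $N\ge2$
\[
C^{-1}\max\big(N,\ N^{-2}e^{2NE}\big)\ \le\ \Trel\ \le\ CN^{8}e^{2NE}.
\]
In particular $\frac1{2N}\log\Trel\to E$, and $C^{-1}N\le\Trel\le CN^8$ when $E=0$.
\end{theorem}

\begin{rem}
This contains the main result of \cite{LY22} (Theorem 2.7 in the arXiv version). The
lower bounds are the same. In place of $8$, that theorem has an exponent $C(\lambda)$
when $E=0$ and $C(\lambda,\sigma)$ when $E>0$. The equilibrium shape and the
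exponential law of the tunnelling time are separate results of \cite{LY22}, which we
neither use nor reprove.
\end{rem}

\subsubsection*{A heuristic}
Relative to the pinned phase, a bubble of length $2n$ has weight about $e^{-V(n)}$,
for a concave potential $V$. Write $V=U-D$, where $U(n)$ is the total ascent of $V$
on $\lint0,n\rint$ and $D(n)$ is its total descent. To grow a bubble of full length,
the system must climb a barrier of height $U(N)$. To remove one, it must climb a
barrier of height $D(N)$. The smaller of the two is about $2NE$. The monotonicity of
$U$ and the convexity of $D$ will let us handle any number of bubbles without
keeping track of them.

\subsection{Organization of the paper}
Section~\ref{sec:eq} contains the equilibrium estimates. The lower bounds of
Theorem~\ref{th:main} are proved in Section~\ref{sec:low} and the upper bound in
Section~\ref{sec:up}. The maximum principle for frozen contacts is in
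Appendix~\ref{app}.

\subsection*{About notation}
The letters $c$ and $C$ stand for positive constants which depend only on
$(\lambda,\sigma)$ and may change from line to line. We write
$t^\pm:=\max(\pm t,0)$. Since $0<\Trel<\infty$ for each $N\ge2$, we may and do
assume that $N$ is large.

\section{Partition function estimates}\label{sec:eq}

We start by cutting the path into excursions. For $n\in\lint1,N\rint$, set
\[
K(n):=\lambda\,(2e^{F})^{-2n}\sum_{\xi\in\Omega_n:\ H(\xi)=0}e^{\theta A(\xi)} .
\]
The \emph{gaps} of a set $\zeta=\{z_0<\dots<z_k\}\subset\lint0,N\rint$ are the
numbers $z_i-z_{i-1}$. Define
\[
W(\zeta):=\prod_{i=1}^kK(z_i-z_{i-1}),\qquad
Z(n):=\sum_{\{0,n\}\subset\zeta\subset\lint0,n\rint}W(\zeta).
\]
Empty products equal $1$, so that $Z(0)=1$. Since the area is additive over
excursions, the \emph{contact set} $\tau(\xi):=\{x\in\lint0,N\rint:\xi_{2x}=0\}$ has
law
\begin{equation}\label{eq:nu}
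\nu(\zeta):=\mu(\tau=\zeta)=\frac{W(\zeta)}{Z(N)},
\qquad\{0,N\}\subset\zeta\subset\lint0,N\rint .
\end{equation}

\subsection{The effective potential}
The function $v(t):=F-\log\cosh(\sigma t)$ is continuous and strictly decreasing on
$[0,1]$, with $v(0)>0$. We have
$\beta G(\beta\sigma)+(1-\beta)F=F-\int_0^\beta v$. The infimum of this quantity is
$F-\int_0^1v^+$, and its value at $\beta=1$ is $G(\sigma)$. Hence
\begin{equation}\label{eq:Eint}
E=\min\Big(\int_0^1v^+,\ \int_0^1v^-\Big).
\end{equation}
Let $v_j:=2v\big((j-\frac12)/N\big)$ and, for $n\in\lint0,N\rint$,
\[
U(n):=\sum_{j=1}^nv_j^+,\qquad D(n):=\sum_{j=1}^nv_j^-,\qquad
V(n):=\sum_{j=1}^nv_j=U(n)-D(n).
\]
The functions $v^\pm$ are bounded and monotone, so $U(N)=2N\int_0^1v^++O(1)$ and
$D(N)=2N\int_0^1v^-+O(1)$. By \eqref{eq:Eint},
\begin{equation}\label{eq:E}
\big|\min(U(N),D(N))-2NE\big|\le C .
\end{equation}
As $(v_j)$ decreases, $U$ and $V$ are concave and $D$ is convex. All three vanish at
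$0$. In particular
\begin{equation}\label{eq:UD}
U(n)\ge\frac nN\,U(N)\ge cn\qquad\text{and}\qquad D(i)+D(j)\le D(i+j)
\quad\text{for } i+j\le N.
\end{equation}

\subsection{The case of a single excursion}

\begin{lemma}\label{lem:K}
For all $n\in\lint1,N\rint$,
\[
c\,n^{-2}e^{-V(n)}\le K(n)\le\lambda e^{-V(n)} .
\]
Moreover $K(N)\ge cN^{-1}e^{-V(N)}$.
\end{lemma}

\begin{proof}
We absorb the area into a tilt of the increments, as in \cite{Lab18}, and cut the
path at its midpoint, as in \cite[Section 3]{LY22}. Let
$\alpha_k:=\theta(n-k+\frac12)$. Summation by parts gives
$\theta A(\xi)=\sum_{k=1}^{2n}\alpha_k(\xi_k-\xi_{k-1})$ for $\xi\in\Omega_n$. Let
$S$ be the walk started at $0$ whose increments are independent, the $k$-th being
$\pm1$ with probability $e^{\pm\alpha_k}/(2\cosh\alpha_k)$. Since
$e^{-2nF}\prod_{k=1}^{2n}\cosh\alpha_k=e^{-V(n)}$, we have
\[
K(n)=\lambda e^{-V(n)}\,\bP(S_1,\dots,S_{2n-1}>0,\ S_{2n}=0),
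\]
which proves the upper bound.

As $\alpha_{2n+1-k}=-\alpha_k$, the walk $(S_{2n-k}-S_{2n})_{k\le n}$ is an
independent copy of $(S_k)_{k\le n}$. With $\Gamma:=\{S_1,\dots,S_n>0\}$, the
probability above therefore equals
\[
\sum_{y=1}^n\bP(\Gamma,\ S_n=y)^2\ \ge\ \frac{\bP(\Gamma)^2}{n}.
\]
The first $n$ increments have nonnegative mean. So $\bP(\Gamma)$ is at least the
probability that a simple random walk stays positive for $n$ steps, which is at least
$cn^{-1/2}$. This gives the general lower bound.

If $n=N$, then $\alpha_k\ge\sigma/2$ for $k\le\lceil N/2\rceil$, so that
$\bE[S_k]\ge\frac k2\tanh(\sigma/2)$ for all $k\le N$. Hoeffding's inequality gives
$\bP(S_k\le0)\le e^{-\bE[S_k]^2/(2k)}\le e^{-ck}$. Increasing events of independent
variables are positively correlated (Harris' inequality). Hence
$\bP(\Gamma)\ge\prod_{k\ge1}(1-e^{-ck})>0$, which proves the last claim.
\end{proof}

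\subsection{The case of several excursions}
Let $\widehat K(n):=e^{-D(n)}K(n)$, and let $K_0(n)\le K(n)$ be defined like $K(n)$
with $\theta$ replaced by $0$. Define $\widehat Z$ and $Z_0$ like $Z$, using
$\widehat K$ and $K_0$ in place of $K$.

Excursions are counted by Catalan numbers, with generating function
$\frac12(1-\sqrt{1-4z})$. At $z=(2e^F)^{-2}=(\lambda-1)/\lambda^2$ this equals
$1/\lambda$. Thus
\begin{equation}\label{eq:K0}
\sum_{n\ge1}K_0(n)=1,\qquad\text{and clearly}\quad 0<K_0(n)\le\lambda e^{-2nF}.
\end{equation}
So $Z_0(N)$ is the probability that a renewal process with step law $K_0$ visits $N$.
By the renewal theorem it converges to $1/\sum_nnK_0(n)>0$, and hence
$Z_0(N)\ge c$.

\begin{lemma}\label{lem:Z}
For all $n\in\lint0,N\rint$, we have $\widehat Z(n)\le C$ and $Z(n)\le Ce^{D(n)}$.
Moreover
\begin{equation}\label{eq:Zlow}
Z(N)\ge cN^{-1}e^{D(N)-2NE}.
\end{equation}
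\end{lemma}

\begin{proof}
The idea of using a renewal kernel of mass $1+O(1/N)$ comes from
\cite[Section 3]{LY22}. The factor $e^{-D}$ makes it work for all parameters at
once. Since $A\le n^2$ on $\Omega_n$, we have $K_0(n)\ge(1-\theta n^2)K(n)$. By
Lemma~\ref{lem:K} and \eqref{eq:UD},
$\widehat K(n)\le\lambda e^{-U(n)}\le\lambda e^{-cn}$. Therefore
\[
\sum_{n=1}^N\widehat K(n)\le\sum_{n=1}^N\big(K_0(n)+\theta n^2\widehat K(n)\big)
\le1+\frac CN .
\]
From $\widehat Z(n)=\sum_{k=1}^n\widehat K(k)\widehat Z(n-k)$ we get
$\widehat Z(n)\le(1+C/N)^n\le e^C$. The superadditivity of $D$ gives
$Z(n)\le e^{D(n)}\widehat Z(n)$. Finally
\[
Z(N)\ge\max(Z_0(N),K(N))\ge cN^{-1}e^{\max(0,\,D(N)-U(N))},
\]
and \eqref{eq:Zlow} follows from \eqref{eq:E}.
\end{proof}

\section{Lower bounds on the relaxation time}\label{sec:low}

\subsection{The linear bound}

\begin{proposition}\label{prop:linear}
We have $\Trel\ge cN$.
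\end{proposition}

\begin{proof}
We use the argument by which Alon and Milman \cite{AM85} bound the diameter of a
graph in terms of its spectral gap. Let $a$ be a median of $A/N$ under $\mu$. Since
$A/N$ takes the values $1$ and $N$, we can choose the sign in
$\varphi:=\pm(A/N-a)$ so that $\max\varphi\ge(N-1)/2$. Let $\pi_k:=\mu(\varphi>k)$,
so that $\pi_0\le1/2$. Every path has probability at least
$(4\lambda e^\sigma)^{-N}$, and so
$\pi_{\lfloor N/3\rfloor}\ge(4\lambda e^\sigma)^{-N}$. Hence there is an integer
$k\ge0$ with $\pi_{k+1}\ge c\pi_k>0$.

Take $f:=\min(1,(\varphi-k)^+)$. Then
$\Var_\mu(f)\ge\mu(f=0)\mu(f=1)\ge\pi_{k+1}/2$. A flip changes $f$ by at most $2/N$,
and does not change it unless one of the two paths lies in $\{\varphi>k\}$. By
reversibility $\cE(f)\le\pi_k\cdot2N\cdot(2/N)^2$, and the result follows.
\end{proof}

\subsection{The bottleneck}
When $E=0$, Proposition~\ref{prop:linear} is the whole lower bound of
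Theorem~\ref{th:main}. Otherwise we also need the following.

\begin{proposition}\label{prop:bottleneck}
If $E>0$, then $\Trel\ge cN^{-2}e^{2NE}$.
\end{proposition}

\begin{proof}
Let $m:=\max\{j\le N:v_j>0\}$. Then $m\ge cN$, $V(m)=U(N)$, and $K=\widehat K$ on
$\lint1,m\rint$. Also $m<N$, because $D(N)>0$ by \eqref{eq:E}. Following
\cite[Section 4]{LY22}, we use the indicator of the event $B$ that $\tau$ has a gap
larger than $m$. By Lemma~\ref{lem:K}, \eqref{eq:K0} and a union bound,
\begin{equation}\label{eq:wells}
\begin{split}
Z(N)\mu(B)&\ge K(N)\ge cN^{-1}e^{D(N)-U(N)},\\
Z(N)\mu(B^{\complement})&\ge Z_0(N)-N\sum_{n>m}K_0(n)\ge c .
\end{split}
\end{equation}

A flip from $B^\complement$ to $B$ removes a contact lying between two gaps
$i,j\le m$ with $i+j>m$. There are at most $N$ positions for this contact. All other
gaps are at most $m$, so the remaining part of $\tau$ on each side has total weight
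at most $\max_n\widehat Z(n)\le C$. By Lemma~\ref{lem:K} and the symmetry between $i$
and $j$,
\begin{equation}\label{eq:flux}
Z(N)\,\cE(\ind_B)\le CN\sum_{i\le j\le m<i+j}e^{-V(i)-V(j)} .
\end{equation}
For such a pair, concavity gives $V(m)-V(j)\le(m-j)v_j\le iv_j$ and
$V(i)\ge\frac ijV(j)$. Hence
\[
V(i)+V(j)-V(m)\ge\frac ij\sum_{k=1}^j(v_k-v_j)\ge ci .
\]
For the last step, note that all terms are nonnegative, and that $v_k-v_j\ge c$ for
$k\le j/2$, since $j>m/2\ge cN$ and $v$ is continuous and strictly decreasing. For
each $i$ there are at most $i$ values of $j$. So the sum in \eqref{eq:flux} is at
most $e^{-V(m)}\sum_{i\ge1}ie^{-ci}\le Ce^{-U(N)}$.

As $\Var_\mu(\ind_B)\ge\frac12\min(\mu(B),\mu(B^\complement))$, we deduce from
\eqref{eq:wells} and \eqref{eq:flux} that
\[
\Trel\ge cN^{-1}\min\big(N^{-1}e^{D(N)},\ e^{U(N)}\big),
\]
and we conclude with \eqref{eq:E}.
\end{proof}

\section{Upper bound on the relaxation time}\label{sec:up}

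\subsection{Two Poincar\'e inequalities}
The first inequality controls the fluctuations of the path given its contact set. It
is equivalent, up to a constant, to the single-excursion estimate of
\cite[Appendix A]{LY22}. We prove it directly in Appendix~\ref{app}.

\begin{proposition}\label{prop:frozen}
For every $f:\Omega_N\to\mathbb R$, we have
$\mu\big[(f-\mu(f\,|\,\tau))^2\big]\le N^2\cE(f)$.
\end{proposition}

The second one controls the fluctuations of the contact set.

\begin{proposition}\label{prop:sweep}
If $g:\Omega_N\to\mathbb R$ depends only on $\tau$, then
$\Var_\mu(g)\le CN^5e^{2NE}\cE(g)$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main} from
Propositions~\ref{prop:frozen} and~\ref{prop:sweep}]
Given $f$, let $g:=\mu(f\,|\,\tau)$. Since the total jump rate is at most $2N$, we
have $\cE(f-g)\le4N\mu[(f-g)^2]\le4N^3\cE(f)$. Hence
$\cE(g)\le2\cE(f)+2\cE(f-g)\le10N^3\cE(f)$, and
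\[
\Var_\mu(f)=\mu[(f-g)^2]+\Var_\mu(g)\le N^2\cE(f)+CN^5e^{2NE}\cE(g)
\le CN^8e^{2NE}\cE(f).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sweep}}
We regard $g$ as a function of the contact set. Let $\tau$ and $\tau'$ be independent
with law $\nu$. For $x\in\lint1,N-1\rint$, set
\[
\omega_x:=\big(\tau'\cap[0,x)\big)\cup\{x\}\cup\big(\tau\cap(x,N]\big).
\]
Transform $\tau$ into $\tau'$ by correcting the sites $1,\dots,N-1$ in this order.
Step $x$ does nothing unless $x$ lies in the symmetric difference
$\tau\triangle\tau'$. In that case it goes from $\omega_x$ to
$\omega_x\setminus\{x\}$ or the other way round. By the Cauchy--Schwarz inequality,
\[
2\Var_\mu(g)=\bE\big[(g(\tau)-g(\tau'))^2\big]\le N\sum_{x=1}^{N-1}\sum_{\zeta\ni x}
\bP(\omega_x=\zeta,\ x\in\tau\triangle\tau')\big(g(\zeta)-g(\zeta\setminus\{x\})\big)^2 .
\]
On the other hand, each interior contact is removed at rate at least
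$1/(1+\lambda)$, so
\[
\cE(g)\ge\frac1{1+\lambda}\sum_{x=1}^{N-1}\sum_{\zeta\ni x}
\nu(\zeta)\big(g(\zeta)-g(\zeta\setminus\{x\})\big)^2 .
\]
Reflecting $\lint0,N\rint$ and swapping $\tau$ with $\tau'$ exchanges the cases
$x\in\tau\setminus\tau'$ and $x\in\tau'\setminus\tau$. As $\nu$ is invariant under
the reflection, it suffices to prove that for all $x$ and all $\zeta\ni x$,
\begin{equation}\label{eq:congestion}
\rho:=\frac{\bP(\omega_x=\zeta,\ x\in\tau'\setminus\tau)}{\nu(\zeta)}\le CN^4e^{2NE}.
\end{equation}

Let $b$ be the first point of $\zeta$ after $x$. Write $\zeta_-:=\zeta\cap[0,x]$ and
$\zeta_+:=\zeta\cap[b,N]$. The event in \eqref{eq:congestion} says exactly that
$\tau'\cap[0,x]=\zeta_-$ and $\tau\cap[x,N]=\zeta_+$. Summing over the last point $a$
of $\tau$ before $x$, we see from \eqref{eq:nu} that its probability is
\[
\frac{W(\zeta_-)Z(N-x)}{Z(N)}\ \sum_{a=0}^{x-1}\frac{Z(a)K(b-a)W(\zeta_+)}{Z(N)} .
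\]
Dividing by $\nu(\zeta)=W(\zeta_-)K(b-x)W(\zeta_+)/Z(N)$ gives
\begin{equation}\label{eq:exact}
\rho=\frac1{Z(N)}\sum_{a=0}^{x-1}Z(a)\,\frac{K(b-a)}{K(b-x)}\,Z(N-x).
\end{equation}
We now apply Lemmas~\ref{lem:K} and~\ref{lem:Z}. Since $U(b-x)\le U(b-a)$, each term
of the sum is at most
\[
CN^2\exp\big(D(a)+D(b-a)-D(b-x)+D(N-x)\big).
\]
Because $D$ is convex and $D(0)=0$,
\[
D(a)+D(b-a)-D(b-x)\ \le\ D(b)-D(b-x)\ \le\ D(N)-D(N-x).
\]
Thus $\rho\le CN^3e^{D(N)}/Z(N)$, and \eqref{eq:Zlow} yields
\eqref{eq:congestion}. \qed

\appendix

\section{Proof of Proposition~\ref{prop:frozen}}\label{app}

The argument is path coupling \cite{BD97}, applied directly to an eigenfunction in
the manner of M.-F.~Chen (see \cite[Chapter 13]{LP17}). The metric combines a concave
weight in the horizontal direction \cite{Wil04} with an exponential weight in the
vertical direction \cite{GRS20,LL19}.

\medskip

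Fix a contact set $\zeta$. On $\{\tau=\zeta\}$, consider the chain which performs
only the flips at levels $h\ge2$, with the rates \eqref{eq:pq}, and let $\cL$ be its
generator. This chain is reversible for $\mu(\cdot\,|\,\tau=\zeta)$. It is
irreducible, since raising local minima of positive height eventually leads to the
path with a single peak in each excursion. The $\nu$-average of the Dirichlet forms
of these chains is at most $\cE$. It therefore suffices to show that $\gamma\ge N^{-2}$
whenever $\cL\phi=-\gamma\phi$ with $\phi$ nonconstant.

Give a flip at site $x$ and level $h$ the length $e^{-\theta h}s(x)$, where
$s(x):=x(2N-x)$. Multiplying $\phi$ by a nonzero constant, we may assume that along
every flip it varies by at most the length of the flip, and that
\[
\phi(\xi')-\phi(\xi)=e^{-\theta h}s(x)=:\delta
\]
for some upward flip $\xi\to\xi'$ at site $x$ and level $h$. We bound the
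contribution of each site $y$ to $\cL\phi(\xi')-\cL\phi(\xi)$.
\begin{itemize}
\item If $y=x$, the contribution is $-(p+q)\delta=-\delta$.
\item If $|y-x|\ge2$, the flip at $y$ has the same rate in $\xi$ and $\xi'$. When
this rate is nonzero, the two resulting paths still differ by a flip at site $x$ and
level $h$, so their values of $\phi$ differ by at most $\delta$. The contribution is
at most $0$.
\item If $y=x\pm1$, exactly one of the two paths has a corner at $y$. Either $\xi'$
can flip up at level $h+1$, at rate $p$, or $\xi$ can flip down at level $h-1$, at
rate $q$ (rate $0$ if $h=2$). Since $pe^{-\theta}=qe^{\theta}\le\frac12$, the
contribution is at most $\frac12e^{-\theta h}s(y)$.
\end{itemize}
Summing over $y$, we obtain
\[
-\gamma\delta\le e^{-\theta h}\Big(\frac{s(x-1)+s(x+1)}2-s(x)\Big)=-e^{-\theta h}.
\]
Hence $\gamma\ge1/s(x)\ge N^{-2}$. \qed

\end{document}
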